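# Exponentially accurate long-wave models from the residual iteration

Claude

*Autonomous unpublished manuscript*

## Abstract

Roberts' computer algebra iteration constructs low-dimensional models order by order, but for long waves it comes with no error bound. I prove that for such problems the iteration is a contraction in a Banach algebra of formal series, which bounds all orders at once. I apply this to a capillary Navier–Stokes film, in two or three dimensions and at any positive Reynolds number, whose analytic thickness varies by order one over a length $1/\varepsilon$. After a viscous transient, the filtered model of order $N$ has error $O(\varepsilon^{N-2})$. With $N$ proportional to $1/\varepsilon$, the error is $O(e^{-c/\varepsilon})$.

## 1 Introduction

In a long, thin domain, dissipation quickly removes structure across the domain and leaves a few fields that evolve slowly along it. Centre manifold theory [2] suggests a model in those fields alone. Roberts [1] computes the model by repeatedly correcting an approximation with the residuals of the governing equations. His main application is a thin fluid film, for which he expected the model to hold even for large changes in thickness. He also noted that the theorems do not apply, since the method treats the unbounded operator $\partial/\partial x$ as small.

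Later work narrowed this gap. Roberts [3] and Bunder and Roberts [4] express the error of a long-wave model through derivatives of the unknown solution. The lubrication limit has been justified for Stokes flow [5], as have small-amplitude models on an incline [6]. Wilkening [7] bounds high-order corrections for steady flow between prescribed walls. For Roberts' film, the strongest result I know is that of Yu [8]: in two dimensions, with initial velocity a small multiple of $\varepsilon$, the leading-order model has error $O(\varepsilon^2)$ for all time. Here I justify every order, and reach exponential accuracy.

Let $x$ have $d=1$ or $2$ components, each of period $2\pi/\varepsilon$. Put $X=\varepsilon x$ and $T=\varepsilon^4t$, and let $\nabla$ and $\Delta$ act in $x$. The velocity $\mathbf q=(u,v)$ and thickness $\eta$ satisfy

$$
\begin{gathered}
\mathcal R(\mathbf q_t+\mathbf q\cdot\operatorname{grad}\mathbf q)=\operatorname{div}\Sigma,\quad \operatorname{div}\mathbf q=0\quad(0<y<\eta),\qquad \mathbf q=0\quad(y=0),\\
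\Sigma\,(-\nabla\eta,1)=\mathcal K\,(-\nabla\eta,1),\quad \eta_t=v-u\cdot\nabla\eta\quad(y=\eta).
\end{gathered}\tag{1}
$$

Here $\Sigma=-pI+\operatorname{grad}\mathbf q+(\operatorname{grad}\mathbf q)^{\mathsf T}$, the curvature is $\mathcal K=\nabla\cdot(\nabla\eta/\sqrt{1+|\nabla\eta|^2})$, and $\mathcal R>0$ is fixed.

The iteration produces a series $\eta_t=g_4+g_6+\cdots$, where the *order* $j$ of $g_j$ counts $x$-derivatives. Let $g^N$ be its sum through order $N$, and $\mathbf q^N$ the corresponding velocity (§3.3). A truncation may be ill-posed: $g^6$ gives the growth rate $-k^4/3+3k^6/5$ about $\eta=1$. I therefore use the model

$$H_t=P\,g^N[H],\qquad H=PH,\tag{2}$$

where $P$ retains the wavenumbers $|k|\le\kappa$, for a constant $\kappa$ independent of $\varepsilon$.

Fix $\rho_0>0$ and assume the following.

- Initially $\eta=h_0(X)>0$, with $h_0$ bounded and analytic in $|\operatorname{Im}X|<\rho_0$.
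- The lubrication equation $h_T=-\frac13\nabla_X\cdot(h^3\nabla_X\Delta_Xh)$, $h(0)=h_0$, has a smooth solution with $\inf h>0$ for $0\le T\le T_*$. The value $T_*=\infty$ is allowed if $h$ tends exponentially to its mean in each Sobolev norm.
- Initially $u=u_0(X,y/h_0)$, with $v$ given by continuity. Here $u_0(X,0)=0$, and $X\mapsto u_0(X,\cdot)\in H^2(0,1)$ is analytic and bounded by $\delta$ in the same strip.

For example, $T_*=\infty$ is allowed for $d=1$ and $h_0=1+a\cos X$ with $|a|\le0.9$. Uniform positivity is proved in [8], and flattening follows from the decay of $\int h_X^2$ and parabolic regularity.

**Theorem 1.** There are positive constants $\kappa,c_0,c,\gamma,\delta_0,\varepsilon_0,C$, depending only on $\mathcal R,h,T_*,\rho_0$, with the following properties. Let $\delta\le\delta_0$, $\varepsilon\le\varepsilon_0$ and $\nu=\delta+\varepsilon^3$. Let $N_*$ be the largest even integer not exceeding $c_0/\varepsilon$. The bounds below are uniform in space and in $0\le t\le T_*/\varepsilon^4$.

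**Existence.** Problem (1) has a solution throughout this interval, unique in the class specified in §3.5. The model solutions below also exist there and stay positive.

**Relevance.** There is an initial state $H_0=h_0+O(\varepsilon\nu)$ for which the solution of (2) with $N=N_*$ satisfies, for $0\le\zeta\le1$,

$$
\begin{aligned}
|\eta-H|&\le C\big(\varepsilon\nu e^{-\gamma t}+e^{-c/\varepsilon}\big),\\
\big|\mathbf q(x,\zeta\eta,t)-\mathbf q^{N_*}[H](x,\zeta H)\big|&\le C\big(\nu e^{-\gamma t}+e^{-c/\varepsilon}\big).
\end{aligned}\tag{3}
$$

In words, *once the transient has passed, one scalar equation predicts the whole flow with exponentially small error.*

**Approximation.** For each even $N$ with $4\le N\le N_*$, the solution $H^N$ of (2) from the same $H_0$ satisfies

$$|\eta-H^N|\le C\big(\varepsilon\nu e^{-\gamma t}+e^{-c/\varepsilon}\big)+(CN)^{N+2}\varepsilon^{N-2}.\tag{4}$$

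Starting from $Ph_0$ instead adds at most $C\varepsilon\nu$.

In words, *each further even order gains two powers of $\varepsilon$.* For a film released from rest, Roberts' sixth-order model, filtered, has error $O(\varepsilon^4)$ with no shift of the initial state.

Compared with [8], the theorem adds all higher orders, exponential accuracy, three dimensions, and initial velocities that do not vanish with $\varepsilon$. It requires analytic data, whereas [8] needs only Sobolev data.

Optimal truncation is a classical route to exponential estimates [9, 10]. Matthies [11] and Temam and Wirosoetisno [12] combined it with a Fourier cutoff. Suslov and Roberts [13] derived the shift in the film's initial state formally. In §2 I bound the iteration for general long-wave problems, and in §3 I prove Theorem 1.

## 2 Modelling long waves

### 2.1 The iteration scheme

Let $s$ denote the fields slaved to an amplitude $\eta$. A pass of the iteration inverts the cross-sectional operator on the residual and adds the correction. It is thus a map $s\mapsto\Phi(s)$. Time derivatives in it come from the current model $\eta_t=g(s)$ by the chain rule, $\dot F=F'[g]$.

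For example, consider $\mathbf u_t=\mathcal L\mathbf u+\mathbf f(\mathbf u)$. Let $\mathcal L$ have normalised right and left null vectors $\mathcal V$ and $\mathcal Z$, and a bounded inverse on $\ker\mathcal Z$. With $\mathbf u=\mathcal V\eta+s$,

$$g=\mathcal Z\mathbf f,\qquad \Phi(s)=\mathcal L^{-1}(\dot s+\mathcal Vg-\mathbf f).$$

I seek a norm in which both $\nabla$ and the chain rule are bounded. Consider formal series $F=\sum y^aF_{arj}$, where $F_{arj}$ is a differential polynomial of degree $r$ in $\eta$ and of order $j$. Each has a symmetric Fourier symbol $\hat F_{arj}(k_1,\dots,k_r)$, homogeneous of degree $j$. For $K\ge2$ and $\lambda>0$ put

$$|F_{arj}|=\sup_{|k_1|+\cdots+|k_r|\le1}|\hat F_{arj}|,\qquad |||F|||=\sum_{a,r,j}(1+a+r)K^{a+r}\lambda^j|F_{arj}|.$$

The series of finite norm form a Banach space. Coefficients may themselves lie in a Banach space, with bounded multilinear maps in place of products.

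**Lemma 1.** We have $|||FG|||\le|||F|||\,|||G|||$. The operators $\partial_{x_i}$, $\int_0^y$ and evaluation at $y=\eta$ have norms at most $\lambda$, $2K$ and $1$. If $G$ is independent of $y$ and has no terms of order zero, then

$$|||F'[G]|||\le|||F|||\,|||G|||.\tag{5}$$

*Proof.* Symmetrising a symbol does not increase its supremum. Products multiply symbols, and $\partial_{x_i}$ multiplies a symbol by a component of $i\sum k_l$. These facts give every claim except (5).

For (5), take a term of $F$ with indices $(a,r,j)$, and a term of $G$ of degree $r'$ and order $j'\ge1$. A symbol for $F'[G]$ is

$$\sum_{l=1}^r\hat F(k_1,\dots,k_l+\cdots+k_{l+r'-1},\dots,k_{r+r'-1})\,\hat G(k_l,\dots,k_{l+r'-1}).$$

Suppose $\sum|k_i|\le1$, and put $S_l=|k_l|+\cdots+|k_{l+r'-1}|$. The $l$th term is at most $|F||G|S_l^{j'}\le|F||G|S_l$. Each $S_l\le1$, and each wavenumber occurs in at most $r'$ of the $S_l$. Hence $\sum S_l\le\min(r,r')$. Finally,

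$$\min(r,r')(a+r+r')\le2(1+a+r)(1+r'),$$

and the factor $2$ is absorbed because the degree $r+r'-1$ saves a factor $K$. ∎

**Theorem 2.** Let $g$ and $\Phi$ be finite sums of terms built by the operations of Lemma 1 from $y$, $\eta$, $s$ and coefficients analytic in $\nabla\eta$ near zero. Suppose that:

- $g$ is independent of $y$ and contains no time derivative;
- apart from those coefficients, each term of $g$ contains $\nabla$, and each term of $\Phi$ contains $\nabla$ or a time derivative.

Then for every $K\ge2$ there is $\lambda>0$ such that $\Phi$ is a contraction of the unit ball. Its fixed point is the only formal solution.

*Proof.* We have $|||\nabla\eta|||\le CK\lambda$, so the analytic coefficients converge for small $\lambda$. By Lemma 1, $g$ has norm and Lipschitz constant at most $C_K\lambda$ on the unit ball. By (5) the same holds for each time derivative, and hence for $\Phi$. Also $\Phi$ raises the lowest order of a difference, which gives formal uniqueness. ∎

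Since $K$ is arbitrary, the amplitude need not be small. By uniqueness, the sequence in which a program makes its corrections does not affect the series.

### 2.2 Evaluating the series

For $f=\sum f_ne^{in\cdot X}$, let $f^\circ$ be $f$ minus its mean, and put

$$|f|_{m,\rho}^2=\sum\langle n\rangle^{2m}e^{2\rho|n|}|f_n|^2,\qquad\langle n\rangle=(1+|n|^2)^{1/2}.$$

**Lemma 2.** Let $F$ be independent of $y$, of order $j\ge1$, and satisfy $|||F|||\le1$. Let $H(X)$, possibly complex, satisfy $\sum e^{\rho|n|}|H_n|\le K/4$. For integers $m\ge1$ and $0\le l\le j$,

$$|F[H]|_{m,\rho/2}\le C_m\Big(\frac{2\varepsilon j}{\lambda\rho}\Big)^j|H^\circ|_{m,\rho},\tag{6}$$

$$|PF[H]|_{m,\rho}\le C_{m,l}\,\lambda^{-j}\varepsilon^l\Big(\kappa+\frac{\varepsilon j}\rho\Big)^{j-l}|H^\circ|_{m+l,\rho}.\tag{7}$$

*Proof.* Consider modes $n_1,\dots,n_r$ with sum $n$, and put $S=\sum|n_i|$. The symbol is at most $|F_{0rj}|(\varepsilon S)^j$, so only $S\ge1$ contributes. Then

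$$\langle n\rangle^mS^l\le(2r)^{m+l}\sum_i|n_i|^{m+l}.$$

For (6), use $(\varepsilon S)^je^{\rho|n|/2}\le(2\varepsilon j/\rho)^je^{\rho S}$. For (7) we have $|n|\le\min(S,\kappa/\varepsilon)$, and so

$$(\varepsilon S)^{j-l}e^{\rho(|n|-S)}\le\sup_{\xi\ge0}(\kappa+\varepsilon\xi)^{j-l}e^{-\rho\xi}\le(\kappa+\varepsilon j/\rho)^{j-l}.$$

Distribute $e^{\rho S}$ among the factors and apply Young's inequality. This leaves $r(2r)^{m+l}(K/4)^{r-1}\le CK^r$, and the sum over $r$ is controlled by $|||F|||$. ∎

The slack between $K/4$ and $K$ absorbs any polynomial in the degree. The lemma therefore also covers $y$-dependent series, with any fixed number of $y$-derivatives, evaluated at $y=\zeta H$. Derivatives with respect to $H$ are bounded by Cauchy's estimate.

Estimate (7) loses no radius of analyticity. This is what allows models of very high order to be solved for all time.

## 3 Thin film fluid dynamics

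The proof has three stages. A model solution gives an almost exact flow. A decaying transient joins this flow to the initial data. An exponentially small correction then makes it exact.

Constants are chosen in the order $\gamma,\alpha,n_0,\rho,\kappa,\delta_0,\varepsilon_0$. Each is small relative to its predecessors, except that $n_0$ is large. The letter $C$ denotes constants independent of $\alpha$ and its successors, while $C'$ may depend also on $\alpha,n_0,\rho$. The $c$ in $e^{-c/\varepsilon}$ may depend on $\kappa$ too. Take $c_0=\rho\kappa$.

Let $b(T)$ be the truncation of $h(T)$ to modes $|n|\le n_0$. Since $\rho n_0\le1$, we have $|b^\circ|_{6,\rho}\le Ce^{-\mu_0T}$ for some $\mu_0>0$, and $b\ge\frac12\inf h$. Fix $K$, and hence $\lambda$, so that Lemma 2 applies within distance $1$ of $b$ in $|\cdot|_{3,\rho}$. These two constants do not depend on $n_0$ or $\rho$.

I write the proof for $T_*=\infty$. For finite $T_*$ make three changes:

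- Continue $h$ smoothly and positively, with the same mean, to a constant for $T\ge T_*+1$.
- Add to the model, written in time $T$, the modes $|n|\le n_0$ of the resulting defect in the lubrication equation. This forcing vanishes for $T\le T_*$.
- Cut off the residual (17) at $t=T_*/\varepsilon^4$.

The estimates are unchanged, and the flow constructed solves (1) up to that time.

### 3.1 Governing equations

Map $0<\zeta<1$ onto the fluid by $y=Y(x,\zeta,t)$, with $Y=0$ at $\zeta=0$ and $Y=\eta$ at $\zeta=1$. Put $J=Y_\zeta$. As in [14, 8], use the flux

$$w=(w_h,w_v)=(Ju,\;v-u\cdot\nabla Y),$$

and write $\mathbf q=Mw$. Then $w$ is divergence-free in $(x,\zeta)$. Its surface value is $w_s:=w_v|_{\zeta=1}=-\nabla\cdot\int_0^1w_h\,d\zeta$.

Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(dX\,d\zeta)$, or to $L^2(dX)$ on the surface. Put $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2+\|w_\zeta\|^2$. Let $V$ consist of the divergence-free fields with this norm that vanish on $\zeta=0$.

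The weak form of (1) is $\eta_t=w_s$ and $\mathcal N(w,Y)=0$, where for $\phi\in V$

$$
\begin{aligned}
\langle\mathcal N,\phi\rangle={}&\mathcal R\big(J\mathbf q_t+w_h\cdot\nabla\mathbf q+(w_v-Y_t)\mathbf q_\zeta,\,M\phi\big)\\
&+\tfrac12\big(J\,\mathsf D\mathbf q,\mathsf D(M\phi)\big)+\Big(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}},\nabla\phi_s\Big).
\end{aligned}\tag{8}
$$

Here $\mathsf D$ is twice the physical symmetric gradient.

For $Y=\zeta b$, and for the similar profiles below, the viscous form is coercive on $V$ uniformly in $\varepsilon$. Indeed, cut the fluid into cells of width about one in $x$. Each is an $O(\varepsilon)$ Lipschitz distortion of a box whose height lies in a fixed range. Korn's inequality with no slip at the base holds uniformly on these cells, and we sum over them.

Let

$$W=L^2(\mathbb R;V)\cap H^{1/2}(\mathbb R;L^2),$$

with dual $W'$. Call a function *causal* if it vanishes for $t<0$. For a space $B$, let $B^\sharp$ consist of the causal $f$ with $\langle D_t\rangle^{2/3}\langle D_X\rangle^3f\in B$. The *analytic version* of a norm includes the further weight $e^{\rho|D_X|}$.

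The exponent $2/3$ exceeds $1/2$, so it permits products. It is also below $3/4$, so it permits forcing that starts abruptly:

> **(A)** Take a body force and a surface traction that, with three $X$-derivatives, lie in $H^1(0,\infty;L^2)$. Extension by zero maps them boundedly into $(W')^\sharp$.

To see this, note that $\|\phi|_{\zeta=1}\|^2\le2\|\phi\|\|\phi_\zeta\|$, so traces of $W$ lie in $H^{1/4}_tL^2$. The traction therefore needs only $H^{5/12}$ regularity in time, and the body force only $H^{1/6}$. Both spaces admit jumps.

At each instant, $\mathcal N$ depends only on the *jet* $(w,w_t,\nabla Y,Y_\zeta,Y_t)$ of $z=(w,Y)$, whose entries I treat as independent. After applying $\langle D_X\rangle^3$, measure $w_t$ in $\|\cdot\|$ and the other entries in $\|\cdot\|_1$. Two kinds of time dependence occur.

- A *background* is a jet that is bounded and Lipschitz on $t\ge0$.
- A *perturbation* is a causal jet with $w_t$ in $H^{1/6}_t$ and the other entries in $H^{2/3}_t$.

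Write $[z]$ for the norm in either case. The $W^\sharp$ norm of $w$ controls the first two entries of a perturbation.

**Lemma 3.** Let $z_0$ range over a small ball of backgrounds about $(0,\zeta b)$, and $z$ over a small ball of perturbations. Then $\mathcal N(z_0+z)-\mathcal N(z_0)\in(W')^\sharp$ is analytic in $(z_0,z)$. The radii and bounds depend only on $h$ and $\mathcal R$, in both the plain and the analytic norms.

*Proof.* The space $H^{2/3}(\mathbb R)$ is an algebra and multiplies $H^{1/6}(\mathbb R)$. Bounded Lipschitz functions multiply both. The space $H^3_X$ is an algebra, with or without the analytic weight. These product rules extend to bounded bilinear maps between Hilbert spaces of functions of $\zeta$.

Since $H^1(0,1)$ is an algebra that multiplies $L^2(0,1)$, the entries other than $w_t$ lie in a Banach algebra. For small $\rho$, the function $1/b$ has norm at most $C$ in it. Power series then put $1/J$, $M$ and $\nabla Y/\sqrt{1+|\nabla Y|^2}$ in this algebra.

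Expand (8) and ignore factors in the algebra. Four types of term remain:

- $w_t$ paired with $\phi$;
- an $L^2(0,1)$ factor paired with $\phi$ or one of its first derivatives;
- two $L^2(0,1)$ factors paired with $\phi\in H^1(0,1)\subset L^\infty(0,1)$;
- the trace of an algebra element paired with $\nabla\phi_s$.

The first lies in $H^{1/6}_tH^3_XL^2\subset(W')^\sharp$. The others lie in $H^{2/3}_tH^3_XV'\subset(W')^\sharp$, the last because both traces have half an $x$-derivative. ∎

Because $\mathcal N$ acts at each instant separately, weights on jets can be moved:

$$e^{\gamma t}D\mathcal N[z]=D\mathcal N[e^{\gamma t}z],\qquad D^2\mathcal N[z_1,z_2]=D^2\mathcal N[e^{\gamma t}z_1,e^{-\gamma t}z_2].\tag{9}$$

### 3.2 Linear picture

Write $k=\varepsilon n$. For surface functions put

$$\|\theta\|_\sigma^2=\sum\langle k\rangle^{2\sigma}|\theta_n|^2,\qquad|\theta|_*^2=\sum|k|^6\langle k\rangle^{-3}|\theta_n|^2.$$

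The second quantity measures capillary dissipation, and appears also in [8]. If $\theta$ has mean zero then only $|k|\ge\varepsilon$ occurs, so

$$\varepsilon^3\|\theta\|_{3/2}\le C\varepsilon^2\|\nabla\theta\|_{1/2}\le C|\theta|_*,\qquad\|\nabla\theta\|_{1/2}\le C(\|\nabla\theta\|+|\theta|_*).\tag{10}$$

Also $|(\nabla\theta,\nabla\phi_s)|\le C|\theta|_*\|\phi\|_1$. For $|k|\le1$ this follows from $\phi_s=-\nabla\cdot\int\phi_h$, and for $|k|\ge1$ from the trace theorem.

Let $E$ be the Fourier multiplier $\zeta^2e^{(\zeta-1)|k|}$. Its $j$th derivative in $\zeta$ has $L^2(0,1)$ norm at most $C_j\langle k\rangle^{j-1/2}$. For $f$ of mean zero,

$$\Lambda f=(-\nabla\Delta^{-1}\partial_\zeta Ef,\;Ef)$$

lies in $V$ and has surface value $f$. On each mode,

$$\|\Lambda f\|\le C|k|^{-1}\langle k\rangle^{1/2}\|f\|,\qquad\|\Lambda f\|_1\le C|k|^{-1}\langle k\rangle^{3/2}\|f\|.\tag{11}$$

Let $Z$ be the space of pairs $(w,\theta)$ with $\theta$ of mean zero and $\theta_t=w_s$. Its norm is $\|w\|_W+\Theta$, where $\Theta^2=\int|\theta|_*^2dt$. Consider

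$$\langle L(w,\theta),\phi\rangle=\int\big[(Bw_t,\phi)+\mathsf a(w,\phi)+(\nabla\theta,\nabla\phi_s)+\mathsf c(\theta,\phi)\big]dt.\tag{12}$$

Put $\beta=\varepsilon^2e^{-\mu T}$ for some fixed $\mu>0$, and assume for $t\ge0$ that:

- $B$ is a bounded, uniformly positive, symmetric matrix with $|B_t|\le C\varepsilon$;
- $\mathsf a$ is uniformly bounded and coercive on $V$;
- $|\mathsf c(\theta,\phi)|\le C\beta\|\nabla\theta\|_{1/2}\|\phi\|_1$;
- these upper bounds persist under three $X$-derivatives and one $t$-derivative of the coefficients;
- $B$ and $\mathsf a$ converge as $t\to\infty$.

Continue the coefficients as constants for $t<0$.

**Lemma 4.** For small $\varepsilon$, the map $L:Z^\sharp\to(W')^\sharp$ has an inverse bounded independently of $\varepsilon$. If the forcing vanishes before some time, so does the solution. The same holds for $PL_0:PW^\sharp\to P(W')^\sharp$, where $L_0$ consists of the first two terms of (12).

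*Proof.* By (10), $L:Z\to W'$ is uniformly bounded. Let $L(w,\theta)=F$ with $(w,\theta)\in Z$ causal, and put

$$S=\|F\|_{W'}+\|w\|_W,\qquad U^2=\int\big(\|w\|_1^2+\beta^2\|\nabla\theta\|^2\big)dt.$$

By (10), the functional $\mathsf c(\theta,\cdot)$ has norm at most $C(U+\varepsilon^2\Theta)$ in $L^2_tV'$. I use three test functions.

*Energy.* Take $\phi=\omega w$ with $\omega=\exp(-A\int_0^t\beta^2)$. Since $\int_0^\infty\beta^2dt=1/(2\mu)$, this weight is bounded below independently of $\varepsilon$. The inertial term is at least $-C\varepsilon\int\omega\|w\|^2$. The capillary term equals $\frac A2\int\omega\beta^2\|\nabla\theta\|^2$. The last term is at most $C\int\omega\beta(\|\nabla\theta\|+|\theta|_*)\|w\|_1$ in modulus. For large fixed $A$, Young's inequality gives

$$U^2\le C\big(\|F\|_{W'}S+\varepsilon^4\Theta^2\big).\tag{13}$$

*Surface dissipation.* Take $\phi=\Lambda f$ with $f_n=|k|^4\langle k\rangle^{-3}\theta_n$. The capillary term equals $\Theta^2$. By (11), $\|\phi\|_1\le C|\theta|_*$ and $\|\phi_t\|\le C\|w\|_1$, so $\|\phi\|_W\le C(\Theta+S)$. Hence

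$$\Theta^2\le C(S+U+\varepsilon^2\Theta)(\Theta+S).$$

With (13), this gives $\Theta+U\le CS$.

*Time regularity.* Following Kaplan [15], take $\phi=\mathcal Hw$, where $\mathcal H$ is the Hilbert transform with $\partial_t=|D_t|\mathcal H$. The commutator $[|D_t|^{1/2},B]$ is bounded on $L^2$, since its kernel is at most $C\min(1,|t-t'|)|t-t'|^{-3/2}$. Positivity of $B$ therefore gives

$$\int\||D_t|^{1/2}w\|^2dt\le CS(\|F\|_{W'}+U).$$

Thus $S\le C(\|F\|_{W'}+U)$. Using (13) once more, $S+\Theta\le C\|F\|_{W'}$. In particular, solutions are unique.

For existence, first let $F$ be smooth and compactly supported in $t>0$. Use Galerkin subspaces of $V$ spanned by finitely many profiles in finitely many Fourier modes, including $\Lambda e^{in\cdot X}$ for each retained $n\ne0$.

As $t\to\infty$, each Galerkin system tends to an autonomous one. The energy of the latter decreases unless $w=0$, and $w\equiv0$ forces $\theta=0$. The Galerkin solutions therefore decay exponentially and lie in $Z$. All three tests are admissible, so a weak limit solves the problem. It vanishes until $F$ starts. Density extends the result to every causal $F\in W'$.

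Apply the estimate successively to difference quotients in $X$. The commutators are bounded from $Z$ to $W'$, so three derivatives follow. Finally, let $\mathsf d_\tau z=z-z(\cdot-\tau)$ for $0<\tau<1$. With those three derivatives included in the norms,

$$\|\mathsf d_\tau z\|_Z\le C(\|\mathsf d_\tau F\|_{W'}+\tau\|z\|_Z).$$

Squaring and integrating against $\tau^{-7/3}d\tau$ gives the $H^{2/3}_t$ bound. For $PL_0$, omit $\theta$ and the second test. ∎

### 3.3 Iterative construction

Take the shear $s=u_y$ as the slaved field. Put

$$u=\int_0^ys\,dy,\qquad v=-\nabla\cdot\int_0^yu\,dy,\qquad g=-\nabla\cdot\int_0^\eta u\,dy,$$

and $\mathcal Df=f'[g]+u\cdot\nabla f+vf_y$, where $v_y=-\nabla\cdot u$. Integrating the momentum equations down from the surface gives

$$
\begin{aligned}
p&=\big[-\mathcal K-2\nabla\cdot u-(s+\nabla v)\cdot\nabla\eta\big]_{y=\eta}+\int_y^\eta(\mathcal R\mathcal Dv-\Delta v+\nabla\cdot s)\,dy,\\
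\Phi(s)&=\big[(\nabla u+\nabla u^{\mathsf T})\nabla\eta-\nabla v-(p+\mathcal K)\nabla\eta\big]_{y=\eta}-\int_y^\eta(\mathcal R\mathcal Du+\nabla p-\Delta u)\,dy.
\end{aligned}
$$

Problem (1) is formally equivalent to $s=\Phi(s)$, and Theorem 2 applies. For $d=1$, the program in [1] computes truncations of this fixed point.

The first pass gives $s=(\eta-y)\nabla\Delta\eta+\cdots$, so $g_4=-\frac13\nabla\cdot(\eta^3\nabla\Delta\eta)$. Reflection symmetry leaves only odd orders in $s$ and even orders in $g$. Define $\mathbf q^N=(u^N,v^N)$ from the terms of $s$ of order less than $N$. Its flux gives exactly $g^N$.

For $j\le2N_*$ we have $\varepsilon j/\rho\le2\kappa$. The bounds (6) and (7) are therefore geometrically summable over these orders.

**Lemma 5.** Let $H(0)=PH(0)$ be real, have the mean of $h_0$, and be sufficiently near $h_0$ in $|\cdot|_{3,\rho}$. There is $\mu>0$ such that, for every even $N$ with $4\le N\le N_*$, the solution of (2) is global and

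$$|H-b|_{3,\rho}\le\alpha e^{-\mu T}.$$

*Proof.* Work in $(X,T)$, and abbreviate $|\cdot|_{m,\rho}$ to $|\cdot|_m$. The difference $f=H-b$ has mean zero and satisfies

$$f_T+\tfrac13P\nabla_X\cdot(b^3\nabla_X\Delta_Xf)=-\tfrac13P\nabla_X\cdot\big((H^3-b^3)\nabla_X\Delta_XH\big)+G^N[H]-Pe_b.$$

Here $G^N=\varepsilon^{-4}P(g^N-g_4)$, and $e_b$ is the defect of $b$ in the lubrication equation. Smoothness of $h$ gives $|e_b|_1\le Cn_0^{-1}e^{-\mu_0T}$. By (7) with $m=1$ and $l=4$,

$$|G^N[H]|_1\le C\kappa^2|H^\circ|_5.\tag{14}$$

Since $H^2_X$ is an algebra, the first term on the right has $|\cdot|_1$ norm at most $C|f|_3(|f|_5+e^{-\mu_0T})$.

For the principal term,

$$\big(\nabla_X\cdot(b^3\nabla_X\Delta_Xf),f\big)_{3,\rho}\ge c|f|_5^2-Ce^{-2\mu_0T}|f|_3^2.\tag{15}$$

When $\rho=0$, integrate by parts. The commutators contain derivatives of $b$ and are at most $Ce^{-\mu_0T}|f|_4|f|_5$, so interpolation gives (15). For $\rho>0$, note that $b^3$ has modes $|n|\le3n_0$. Conjugating it by $e^{\rho|D_X|}$ changes it by $O(\rho n_0)$ as an operator on $H^2_X$, and this error is absorbed.

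Thus, while $|f|_3\le\alpha$,

$$\frac d{dT}|f|_3^2+c|f|_5^2\le Ce^{-2\mu_0T}\big(|f|_3^2+\kappa^4+n_0^{-2}\big).$$

Gronwall's inequality gives $|f|_3\le C(|f(0)|_3+\kappa^2+n_0^{-1})e^{-\mu T}$. The choice of constants makes this at most $\frac12\alpha e^{-\mu T}$, so the bound persists. ∎

Now take $N=N_*$. Define the slow flow $\bar z=(\bar w,\zeta H)$ by

$$\bar w=P(\psi_\zeta,-\nabla\cdot\psi),\qquad\psi(x,\zeta)=\int_0^{\zeta H}u^N[H]\,dy.$$

Then $H_t=\bar w_s$. Lemma 2 and Cauchy's estimate give, for any fixed derivative $\partial$ in $(x,\zeta,t)$ and uniformly in $\zeta$,

$$|\partial\bar w|_{3,\rho}\le C\kappa^3,\qquad|\partial\bar w|_{3,0}\le C'\varepsilon^3e^{-\mu T},\qquad|\partial\nabla H|_{3,0}\le C'\varepsilon e^{-\mu T}.\tag{16}$$

In particular, $\bar z$ is a background within $C(\alpha+\kappa)$ of $(0,\zeta b)$ in the analytic norm.

Its residual satisfies

$$\|1_{t>0}\,\mathcal N(\bar z)\|_{(W')^\sharp}\le e^{-c/\varepsilon}.\tag{17}$$

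To prove this, first omit $P$, and truncate $p$ and $\mathcal K$ at order $N$. The momentum and stress residuals then contain only orders $N$ to $2N$. By Lemma 1 and Theorem 2, they are series of norm at most $C$, or $y$-derivatives of such series. By (6), their values at $H$ are at most

$$Ce^{-\mu T}\sum_{j\ge N}(4\kappa/\lambda)^j\le C2^{-N}e^{-\mu T}.$$

The omitted tail of $\mathcal K$ is $O((C'\varepsilon)^Ne^{-\mu T})$.

Restoring $P$ changes $\psi$ and $H_t$ by their modes $|n|>\kappa/\varepsilon$. By (6), these changes and their fixed derivatives are $O(e^{-c/\varepsilon}e^{-\mu T})$ in $|\cdot|_{3,\rho/4}$. Cauchy's estimate at that radius bounds the resulting change in $\mathbf q_t$. It also gives the same bounds for one time derivative of all the residuals. Integration in time costs $\varepsilon^{-2}$, and (A) yields (17).

### 3.4 The initial transient

Let $H_0=H(0)$ range over the real functions with $H_0=PH_0$, with the mean of $h_0$, and with $|H_0-Ph_0|_{3,\rho}\le\nu$. This is a finite-dimensional ball on which Lemma 5 applies.

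Let $w_0$ be the prescribed initial flux for $Y=\zeta h_0$. It is $O(\delta)$ in the analytic norm. Also $\bar w(0)=O(\nu)$. Indeed, at $H_0=Ph_0$ it is $O(\varepsilon^3)$ by (7) with $l=3$, and it is Lipschitz in $H_0$.

Choose a smooth $\chi(t)$ equal to $1$ for $t\le1$ and $0$ for $t\ge2$. Define $\ell=(w^\ell,\zeta\theta^\ell)$ by

$$
\begin{aligned}
w^\ell&=(t\chi)'\,(w_0-\bar w(0))+\chi'\,\Lambda(1-P)h_0,\\
\theta^\ell&=t\chi\,(w_0-\bar w(0))_s+\chi\,(h_0-H_0).
\end{aligned}
$$

Then $\bar z+\ell$ has exactly the prescribed initial data.

The jet of $\ell$ is $O(\nu)$ in the analytic background norm, even after one more derivative in $x$ or $\zeta$. Integrating (8) by parts and using (A) shows that

$$F_0=1_{t>0}\big(\mathcal N(\bar z+\ell)-\mathcal N(\bar z)\big)$$

is $O(\nu)$ in the analytic version of $(W')^\sharp$. It vanishes for $t\ge2$.

For the rest of this subsection, give $W^\sharp$, $(W')^\sharp$ and perturbations the weight $e^{\gamma t}e^{\rho|D_X|}$. For $w^1=Pw^1\in W^\sharp$ put

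$$\vartheta(t)=-\int_t^\infty w^1_s\,dt',\qquad\theta^1=\vartheta-\chi\,\vartheta(0),\qquad z^1=(w^1,\zeta\theta^1).$$

Then $z^1$ is causal. Since $\|w^1_s\|\le\kappa\|w^1\|$, both $|\vartheta(0)|_{3,\rho}$ and the jet of $\zeta\theta^1$ are at most $C\kappa\|w^1\|_{W^\sharp}$.

I solve

$$P\big(\mathcal N(\bar z+\ell+z^1)-\mathcal N(\bar z+\ell)\big)=-PF_0.\tag{18}$$

Let $L_0$ consist of the mass matrix $B=\mathcal RJM^{\mathsf T}M$ and the viscous form for $Y=\zeta b$. Lemma 4 inverts $PL_0$ without weights. The weight $e^{\gamma t}$ changes this operator by $-\gamma PB$, which is small. The weight $e^{\rho|D_X|}$ changes it by an amount that tends to zero with $\rho$, because its coefficients are analytic in a strip depending only on $h$ and $n_0$. Hence the weighted inverse also has norm at most $C$.

By Lemma 3 and (9), the derivative of the left side of (18) differs from $PL_0$ by $O(\alpha+\kappa+\nu+\|w^1\|_{W^\sharp})$. The contraction principle gives a solution with $\|w^1\|_{W^\sharp}\le C\nu$. It depends continuously on $H_0$, since (2) is an ordinary differential equation whose solutions converge uniformly as $t\to\infty$.

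It remains to meet the kinematic condition. Direct differentiation gives

$$(\theta^\ell+\theta^1)_t-(w^\ell+w^1)_s=\chi'\,\big(Ph_0-H_0-\vartheta(0)\big).$$

Since $|\vartheta(0)|_{3,\rho}\le C\kappa\nu\le\nu$, the map $H_0\mapsto Ph_0-\vartheta(0)$ sends the ball into itself. Brouwer's theorem supplies a fixed point, and this is the $H_0$ of Theorem 1.

With this choice, $z^a=\bar z+\ell+z^1$ satisfies the initial and kinematic conditions exactly. Integrating the kinematic condition back from infinity gives

$$\theta^\ell+\theta^1=\varepsilon\nabla_X\cdot\int_t^\infty\!\!\int_0^1(w^\ell+w^1)_h\,d\zeta\,dt',\qquad|\theta^\ell+\theta^1|_{3,\rho/2}\le C'\varepsilon\nu e^{-\gamma t}.\tag{19}$$

At $t=0$ this bounds $h_0-H_0$.

By (18), the difference $1_{t>0}(\mathcal N(z^a)-\mathcal N(\bar z))$ has only modes $|n|>\kappa/\varepsilon$. Its analytic norm is $O(\nu)$, so its plain norm is $O(\nu e^{-\rho\kappa/\varepsilon})$. Together with (17), this shows that $F_1=1_{t>0}\mathcal N(z^a)$ has plain $(W')^\sharp$ norm at most $e^{-c/\varepsilon}$.

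### 3.5 The exact flow

Return to the unweighted norms. Seek the solution as $z^a+z$, where $z=(w,E\theta)$ and $(w,\theta)\in Z^\sharp$. This is the class meant in Theorem 1, understood locally in time. The initial and kinematic conditions hold automatically.

**Existence.** The operator $L=D\mathcal N(\bar z)$ has the form (12), with $B=\mathcal RJM^{\mathsf T}M$. By (16), $\mathsf a$ differs from the viscous form by $O(\varepsilon^3)$. This includes the terms in $(E\theta)_t=Ew_s$.

Each bulk term of $\mathsf c$ contains $\bar w$ or a derivative of it, so it is at most $C'\varepsilon^3e^{-\mu T}\|\theta\|_{3/2}\|\phi\|_1$. The capillary part of $\mathsf c$ has a coefficient of size $|\nabla H|^2$. By (10) and (16), Lemma 4 applies, and $\|L^{-1}\|\le C'$.

The jet of $z$ satisfies

$$[z]\le C\varepsilon^{-3}\|z\|_{Z^\sharp},\qquad[e^{-\gamma t}z]\le C\|z\|_{Z^\sharp}.$$

The first bound follows from (10). For the second, use $\|\theta\|_{3/2}\le C(\|\theta\|+|\theta|_*)$ and $e^{-\gamma t}\theta=(\partial_t+\gamma)^{-1}(e^{-\gamma t}w_s)$.

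Put $\mathcal Q(z)=\mathcal N(z^a+z)-\mathcal N(z^a)-Lz$. The problem becomes

$$z=-L^{-1}\big(F_1+\mathcal Q(z)\big).\tag{20}$$

We have $\mathcal Q(0)=0$, and $D\mathcal Q(z)[\tilde z]$ is an average of $D^2\mathcal N[\ell+z^1+z,\tilde z]$. Lemma 3 and (9) give

$$\|D\mathcal Q(z)[\tilde z]\|_{(W')^\sharp}\le C\big(\nu[e^{-\gamma t}\tilde z]+[z][\tilde z]\big)\le C\big(\nu+\varepsilon^{-6}\|z\|_{Z^\sharp}\big)\|\tilde z\|_{Z^\sharp}.$$

So (20) is a contraction on $\|z\|_{Z^\sharp}\le\varepsilon^7$. Its fixed point has norm at most $C'e^{-c/\varepsilon}$.

The Jacobian stays positive, and $\mathbf q_t$ is locally square integrable. Standard Stokes regularity supplies the pressure and gives $\mathbf q\in H^2$ at almost every time. Thus (1) holds in the strong sense.

For uniqueness, suppose another solution differs from this one by $\tilde z$, which vanishes before $t_0$. Then $\tilde z-\tilde z(\cdot-\tau)$ equals $\tilde z$ before $t_0+\tau$, and tends to zero in $Z^\sharp$ as $\tau\to0$. For small $\tau$, start the iteration (20) from $z+\tilde z-\tilde z(\cdot-\tau)$. By causality the iterates do not change before $t_0+\tau$, yet they converge to $z$. Hence $\tilde z=0$ up to $t_0+\tau$, and so at all times.

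**Relevance.** We have $\eta-H=\theta^\ell+\theta^1+\theta$, so (19) gives the first bound in (3).

The jet norms control $w$ and $M$ uniformly. Both therefore differ from their values at $\bar z$ by $O(\nu e^{-\gamma t}+e^{-c/\varepsilon})$. The velocity of $\bar z$ is exponentially close to $\mathbf q^{N_*}[H]$. Finally, $Y-\zeta\eta=E\theta-\zeta\theta$ is exponentially small, and $\mathbf q$ is uniformly Hölder continuous in $y$. This proves the second bound.

**Approximation.** Lemma 5 applies to both $H^N$ and $H$. Their deviations from the mean are therefore at most $C'e^{-\mu T}$ in $|\cdot|_{5,\rho/2}$. Put $f=H^N-H$.

By (14) at radius $\rho/2$, and Cauchy's estimate,

$$|G^N[H^N]-G^N[H]|_{1,\rho/2}\le C'\kappa^2|f|_{5,\rho/2}.$$

By (6), whose successive bounds decrease geometrically up to order $N_*$,

$$|G^{N_*}[H]-G^N[H]|_{1,\rho/2}\le\varpi e^{-\mu T},\qquad\varpi=(C'N)^{N+2}\varepsilon^{N-2}.$$

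The difference of the lubrication terms is the principal term in (15), plus a remainder whose $|\cdot|_{1,\rho/2}$ norm is at most $C\alpha|f|_{5,\rho/2}+C'e^{-\mu T}|f|_{3,\rho/2}$. Hence

$$\frac d{dT}|f|_{3,\rho/2}^2\le C'e^{-2\mu T}\big(|f|_{3,\rho/2}^2+\varpi^2\big).$$

Therefore $|f|_{3,\rho/2}\le C'(|f(0)|_{3,\rho/2}+\varpi)$. With $f(0)=0$ this gives (4). With $H^N(0)=Ph_0$, use (19) at $t=0$. This completes the proof of Theorem 1. ∎

### 3.6 Aside

The factor $j^j$ in (6) is why the iteration is stopped at an order proportional to $1/\varepsilon$. For the film, this factor cannot be removed at any Reynolds number.

Take $d=1$, and let $\sigma(k)=\sum\sigma_jk^j$ be the symbol of $g$ linearised at $\eta=1$. By Theorem 2, this series and the associated fields converge for small $k$, and so give an eigenmode of (1).

Put $Q=k^2+\mathcal R\sigma$. By no slip, the vertical velocity is a combination of $\cosh\sqrt Qy-\cosh ky$ and $\sinh(\sqrt Qy)/\sqrt Q-\sinh(ky)/k$. The surface conditions give

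$$A_1\cosh\sqrt Q-A_2\frac{\sinh\sqrt Q}{\sqrt Q}=A_3,$$

where

$$
\begin{aligned}
A_1&=\big((Q+k^2)^2+4k^4\big)\cosh k+\mathcal Rk^3\sinh k,\\
A_2&=\big((Q+k^2)^2+4k^2Q\big)k\sinh k+\mathcal Rk^4\cosh k,\\
A_3&=4k^2(Q+k^2).
\end{aligned}
$$

Suppose $\sigma$ were entire. Then $f=\cosh\sqrt Q$ would be entire and satisfy $Q(A_1f-A_3)^2=A_2^2(f^2-1)$. This quadratic is nontrivial, since its constant coefficient $QA_3^2+A_2^2$ is positive for small real $k\ne0$. The Nevanlinna characteristics would therefore obey $\mathsf T(r,f)=O(\mathsf T(r,Q)+r)$.

Clunie's theorem [16] states that $\mathsf T(r,F\circ Q)/\mathsf T(r,Q)\to\infty$ for transcendental entire $F$ and $Q$. The same is elementary when $Q$ is a nonconstant polynomial. Hence $f$ has exponential type.

It follows that $\operatorname{Re}Q\le(\operatorname{Re}\sqrt Q)^2\le C(1+|k|^2)$. By the Borel–Carathéodory inequality, $Q$ is a polynomial of degree at most two. This contradicts $Q=k^2-\mathcal Rk^4/3+\cdots$.

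Thus $\limsup|\sigma_j|^{1/j}>0$. Apply the linear part of $g_j$ to the analytic function with Fourier coefficients $e^{-2\rho|n|}$. At $X=0$ the result exceeds $(c\varepsilon j)^j$ in modulus for infinitely many $j$.

## 4 Conclusion

For long-wave problems, the residual iteration is:

- convergent in a Banach algebra of formal series, at any amplitude;
- accurate at every order for the filtered Navier–Stokes film model, in two and three dimensions;
- exponentially accurate for that film when stopped at an order proportional to $1/\varepsilon$, uniformly for all time whenever the lubrication solution stays positive and flattens.

The film results require periodic, horizontally analytic data and a small initial velocity. They do not assert an exactly invariant manifold, and I have not sought the best constant $c$.

## References

1. A. J. Roberts, Low-dimensional modelling of dynamics via computer algebra, *Comput. Phys. Commun.* 100 (1997), 215–230; arXiv:chao-dyn/9604012.
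2. J. Carr, *Applications of Centre Manifold Theory*, Springer, 1981.
3. A. J. Roberts, Macroscale, slowly varying, models emerge from the microscale dynamics in long thin domains, arXiv:1310.1541.
4. J. E. Bunder and A. J. Roberts, Nonlinear emergent macroscale PDEs, with error bound, for nonlinear microscale systems, arXiv:1806.10297.
5. M. Günther and G. Prokert, A justification for the thin film approximation of Stokes flow with surface tension, *J. Differential Equations* 245 (2008), 2802–2845.
6. H. Ueno and T. Iguchi, A mathematical justification of a thin film approximation for the flow down an inclined plane, arXiv:1506.08489.
7. J. Wilkening, Practical error estimates for Reynolds' lubrication approximation and its higher order corrections, arXiv:0706.4103.
8. H. Yu, Global existence and the long-wave limit for Navier–Stokes films with order-one thickness variations, arXiv:2612.28400.
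9. A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, *J. Appl. Math. Mech.* 48 (1984), 133–139.
10. G. Iooss and E. Lombardi, Approximate invariant manifolds up to exponentially small terms, *J. Differential Equations* 248 (2010), 1410–1431.
11. K. Matthies, Time-averaging under fast periodic forcing of parabolic partial differential equations: exponential estimates, *J. Differential Equations* 174 (2001), 133–180.
12. R. Temam and D. Wirosoetisno, Exponential approximations for the primitive equations of the ocean, arXiv:math/0608520.
13. S. A. Suslov and A. J. Roberts, Proper initial conditions for the lubrication model of the flow of a thin film of fluid, arXiv:chao-dyn/9804018.
14. J. T. Beale, Large-time regularity of viscous surface waves, *Arch. Rational Mech. Anal.* 84 (1984), 307–352.
15. S. Kaplan, Abstract boundary value problems for linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 20 (1966), 395–419.
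16. J. Clunie, The composition of entire and meromorphic functions, in *Mathematical Essays Dedicated to A. J. Macintyre*, Ohio University Press, 1970, 75–92.
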